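\documentclass[11pt,oneside]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,geometry,amsmath,amssymb,amsthm,hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\X}{\mathcal{X}}

\begin{document}

\title[Poissonian correlations of lacunary sequences]{A short proof of Poissonian correlations for real-valued lacunary sequences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chaubey and Yesha, building on work of Rudnick and Zaharescu, proved that almost every dilate of a positive, real-valued lacunary sequence has Poissonian correlations of all orders modulo one. We give a short, self-contained proof which uses neither Fourier analysis nor Diophantine counting. It rests on two facts: points with distant indices are almost independent, and an arc of length $1/N$ rarely contains many of the first $N$ points.
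\end{abstract}

\maketitle

\section{Introduction}

A real sequence $(\theta_n)_{n=1}^\infty$ is \emph{uniformly distributed modulo one} if, for each arc $I$ of the circle $\T=\R/\Z$, the proportion of the points $\theta_1,\dots,\theta_N$ lying in $I$ tends to $|I|$. Classical examples come from \emph{lacunary} sequences, that is, sequences of positive real numbers with
\begin{equation}\label{eq:lac}
a_{n+1}\ge c\,a_n\qquad(n\ge1)
\end{equation}
for some $c>1$: the dilate $(\alpha a_n)$ is then uniformly distributed for almost every $\alpha\in\R$ (see \cite{KN}).

A sharper comparison with independent uniform points is obtained by looking at the scale $1/N$. The points $\theta_1,\dots,\theta_N$ cut the circle into $N$ gaps, and the \emph{nearest-neighbour spacing distribution} is called Poissonian if, for each $s\ge0$, the proportion of gaps longer than $s/N$ tends to $e^{-s}$.

The usual route to the spacings is through the $k$-level correlations, $k\ge2$. Let $\X_N$ be the set of $k$-tuples of distinct integers in $[1,N]$, and write $\Delta(t_1,\dots,t_k):=(t_1-t_2,\dots,t_{k-1}-t_k)$. For a compactly supported function $f:\R^{k-1}\to\R$, put
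\[
R_k(f,(\theta_n),N):=\frac1N\sum_{x\in\X_N}\sum_{m\in\Z^{k-1}}
f\bigl(N(\Delta(\theta_{x_1},\dots,\theta_{x_k})-m)\bigr).
\]
The $k$-level correlation is \emph{Poissonian} if
\[
\lim_{N\to\infty}R_k(f,(\theta_n),N)=\int_{\R^{k-1}}f
\qquad\text{for all }f\in C_c^\infty(\R^{k-1}).
\]

For lacunary sequences of integers, Rudnick and Zaharescu established this for almost all dilates, first for $k=2$ \cite{RZ1} and then for every $k$ \cite{RZ2}; the pair correlation was also studied, from a probabilistic viewpoint, by Berkes, Philipp and Tichy \cite{BPT}. Related metric results are known for $(\alpha^n)$ \cite{ABTY} and $(n^\alpha)$ \cite{TY}. For real-valued lacunary sequences, the case $k=2$ is due to Rudnick and Technau \cite{RT} and the general case to Chaubey and Yesha \cite{CY}. The purpose of this note is to give a simpler proof of the latter result.

\begin{thm}[Chaubey--Yesha]\label{thm:main}
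Suppose that $(a_n)$ is a lacunary sequence of positive real numbers. Then almost every $\alpha\in\R$ has the property that $(\alpha a_n)$ has Poissonian $k$-level correlation for every $k\ge2$.
\end{thm}

By \cite[Appendix A]{KR}, the nearest-neighbour spacing distribution is Poissonian for the same $\alpha$.

\subsection{Outline of the proof}

As in \cite{RZ2,CY}, we bound the variance of the correlation sum. Those papers use Poisson summation to reduce this to counting the solutions of a Diophantine equation or inequality in $4k-2$ variables. The count is their main step, and involves an induction on the number of variables, a block decomposition and a separate analysis of degenerate solutions.

We work directly on the circle instead. In Section~\ref{sec:sep}, a small shift of $\alpha$ shows that points with well-separated indices are almost independent, and a union bound then shows that, outside a tiny set of $\alpha$, each arc of length $1/N$ contains $O(\log^4N)$ points. In Section~\ref{sec:proof} we expand the variance as a sum over $2k$-tuples of indices. The separated tuples are negligible by the first fact. By the second, all remaining tuples can be estimated in absolute value. The joint distribution of three or more points with nearby indices, which depends on the arithmetic of $(a_n)$, is never needed. The resulting variance bound is $N^{-1}(\log N)^{O(1)}$, compared with $N^{-1+\eta}$ in \cite{CY}.

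Both facts have precedents. Near-independence across large gaps is a classical principle for lacunary sequences \cite{ABT}; separation of indices by logarithmic buffers is used, for instance, by Peres and Schlag \cite{PS} and by Peres and Yang \cite{PY}. A bound $N^\epsilon$ for the number of points in a short arc was proved for integer sequences in \cite{RZ2}, by the same thinning of indices that we use. There it serves, after the variance estimate, to obtain almost sure convergence. Our observation is that such a bound can replace the counting argument in the variance estimate itself.

\subsection{Notation}

We write $\|t\|$ for the distance from $t$ to $\Z$ and $|A|$ for Lebesgue measure, and we give $\T^r$ the metric $d(s,t):=\max_i\|s_i-t_i\|$. For a tuple of indices $x=(x_1,\dots,x_r)$ we set $a_x:=(a_{x_1},\dots,a_{x_r})$, and $x\ni u$ means that $u$ is an entry of $x$. Constants implied by $O$ and $\ll$ may depend on $c$, $k$, $f$ and $R$. The integer $N$ is always assumed to be large.

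\section{A separation argument}\label{sec:sep}

Multiplying $(a_n)$ by a positive constant only rescales $\alpha$, so we assume from now on that $a_1\ge c$. By \eqref{eq:lac}, $a_n\ge c^n$ for all $n$. Fix an interval $J\subset\R$ of length one, and let
\[
h:=\lceil\log N\rceil,\qquad L:=h^3,\qquad W:=hL.
\]
In this section we prove that short arcs are rarely crowded.

\begin{prop}\label{prop:arcs}
Let $E$ be the set of $\alpha\in J$ for which one of the $N$ arcs $[\frac jN,\frac{j+1}N)\subset\T$ contains $\alpha a_n$ for at least $W$ indices $n\le N$. Then $|E|\ll N^{-R}$ for every $R>0$.
\end{prop}

Call a tuple of integers $(x_1,\dots,x_r)$ \emph{separated} if $x_i\ge L$ for all $i$ and $|x_i-x_j|\ge L$ for all $i\ne j$. The following lemma will be used both here and in the next section.

\begin{lem}\label{lem:indep}
Let $G:\T^r\to\R$ satisfy $|G(s)|\le M$ and $|G(s)-G(t)|\le M\,d(s,t)$ for all $s,t$. If the $r$-tuple $x$ is separated, then
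\[
\Bigl|\int_JG(\alpha a_x)\,d\alpha-\int_{\T^r}G\Bigr|\le3rMc^{-L}.
\]
\end{lem}

\begin{proof}
We may assume that $x_1<\dots<x_r$. Put $b_i:=a_{x_i}$, so that $1/b_r\le c^{-L}$ and $b_i/b_r\le c^{-L}$ for $i<r$. For $0\le t\le1$, replace $\alpha$ by $\alpha+t/b_r$ in the integrand. This amounts to translating $J$ by at most $c^{-L}$, so it changes the integral by at most $2Mc^{-L}$. The new integrand is within $Mc^{-L}$ of $G(\alpha b_1,\dots,\alpha b_{r-1},\alpha b_r+t)$. Averaging over $t$, we obtain
\[
\Bigl|\int_JG(\alpha b_1,\dots,\alpha b_r)\,d\alpha-\int_JG_1(\alpha b_1,\dots,\alpha b_{r-1})\,d\alpha\Bigr|\le3Mc^{-L},
\]
where $G_1(s):=\int_\T G(s,t)\,dt$. The function $G_1$ satisfies the same hypotheses on $\T^{r-1}$, and after $r$ such steps all the variables have been integrated out.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:arcs}]
Let $I$ be one of the arcs, and suppose that $\alpha a_n\in I$ for at least $hL$ indices $n\le N$. The $L$-th, $2L$-th, \dots, $hL$-th smallest of these indices form an increasing separated $h$-tuple $x$ with $\alpha a_x\in I^h$.

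The function $G(t):=\max\{0,1-N\,d(t,I^h)\}$ majorizes the indicator of $I^h$, has integral at most $(3/N)^h$, and satisfies the hypotheses of Lemma~\ref{lem:indep} with $M=N$. Summing over $I$ and $x$ gives
\[
|E|\le N\binom Nh\Bigl(\Bigl(\frac3N\Bigr)^h+3hNc^{-L}\Bigr)
\le N\,\frac{3^h}{h!}+3hN^{h+2}c^{-h^3}.
\]
Since $h!\ge(h/e)^h$ and $N\le e^h$, both terms are $O(e^{-Rh})=O(N^{-R})$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

Let $k\ge2$, and abbreviate $R_k(f,N):=R_k(f,(\alpha a_n),N)$, a function of $\alpha$. There are countably many values of $k$, and countably many unit intervals cover $\R$. It is therefore enough to show that the $k$-level correlation is Poissonian for almost every $\alpha\in J$.

\subsection{Variance}

\begin{prop}\label{prop:var}
For every real-valued $f\in C_c^\infty(\R^{k-1})$,
\[
\int_J\Bigl|R_k(f,N)-\int_{\R^{k-1}}f\Bigr|^2d\alpha\ll\frac{LW^{2k-2}}N\ll\frac{(\log N)^{8k-5}}N.
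\]
\end{prop}

\begin{proof}
Define $F:\T^k\to\R$ by $F(t):=\sum_{m\in\Z^{k-1}}f(N(\Delta(t)-m))$. Then $F\ll1$, the Lipschitz constant of $F$ is $O(N)$, and its mean is $\mu:=N^{1-k}\int f$. Moreover, there is a constant $K=K(f)$ such that $F(t)=0$ unless $\|t_i-t_j\|\le K/N$ for all $i,j$. For $x\in\X_N$ put
\[
Z_x=Z_x(\alpha):=F(\alpha a_x)-\mu.
\]
As $\#\X_N=N^k+O(N^{k-1})$, we have $R_k(f,N)-\int f=N^{-1}\sum_xZ_x+O(N^{-1})$. It thus suffices to prove that
\begin{equation}\label{eq:goal}
\int_J\sum_{x,y\in\X_N}Z_xZ_y\,d\alpha\ll NLW^{2k-2}.
\end{equation}

If the $2k$-tuple $(x,y)$ is separated, then Lemma~\ref{lem:indep}, applied to the mean-zero function $(F(s)-\mu)(F(t)-\mu)$ on $\T^{2k}$, gives $\int_JZ_xZ_y\,d\alpha\ll Nc^{-L}$. These terms contribute $O(N^{2k+1}c^{-L})=O(1)$ to \eqref{eq:goal}.

Let $S$ be the sum of $|Z_xZ_y|$ over the remaining $(x,y)$. By Proposition~\ref{prop:arcs}, $\int_ES\,d\alpha\ll N^{2k}|E|\ll1$, so we only have to integrate $S$ over $J\setminus E$. Let $\mathcal P$ be the set of pairs $(u,v)\in\{1,\dots,N\}^2$ which are not separated; note that $\#\mathcal P\le4NL$. If $(x,y)$ is not separated, then two of its entries form a pair in $\mathcal P$. Either one lies in $x$ and the other in $y$, or both lie in the same $k$-tuple. Hence
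\begin{equation}\label{eq:split}
S\le\sum_{(u,v)\in\mathcal P}\ \sum_{x\ni u}|Z_x|\sum_{y\ni v}|Z_y|
+2\sum_{\substack{(u,v)\in\mathcal P\\u\ne v}}\ \sum_{x\ni u,v}|Z_x|\sum_y|Z_y|.
\end{equation}

Let $\alpha\in J\setminus E$. For each $u$, only $O(W)$ indices $n\le N$ satisfy $\|\alpha a_n-\alpha a_u\|\le K/N$. If $x\ni u$ and $F(\alpha a_x)\ne0$, then every entry of $x$ is such an index. Consequently, for all $u$ and all $v\ne u$,
\begin{align}
\sum_{x\ni u}|Z_x|&\ll W^{k-1}+N^{k-1}|\mu|\ll W^{k-1},\label{eq:one}\\
\sum_{x\ni u,v}|Z_x|&\ll W^{k-2}\chi_{u,v}+N^{k-2}|\mu|\ll W^{k-2}\chi_{u,v}+N^{-1},\label{eq:two}
\end{align}
where $\chi_{u,v}$ is the indicator of the condition $\|\alpha(a_u-a_v)\|\le K/N$. The function $\chi_{u,v}$ of $\alpha$ has period $|a_u-a_v|^{-1}\le(c-1)^{-1}$ and mean at most $2K/N$, so that
\begin{equation}\label{eq:pair}
\int_J\chi_{u,v}\,d\alpha\ll N^{-1}.
\end{equation}
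Summing \eqref{eq:one} over $u$ also gives $\sum_y|Z_y|\ll NW^{k-1}$. Inserting this and \eqref{eq:one}--\eqref{eq:pair} into \eqref{eq:split}, we find that
\[
\int_{J\setminus E}S\,d\alpha\ll NL\cdot W^{k-1}\cdot W^{k-1}+NL\cdot\frac{W^{k-2}}N\cdot NW^{k-1}\ll NLW^{2k-2},
\]
which proves \eqref{eq:goal}.
\end{proof}

\subsection{Almost sure convergence}

The remaining step is standard, and is quoted in \cite{CY} from \cite[Proposition 7.1]{TY}. We include a proof for completeness.

Let $N_j:=j^2$. By Proposition~\ref{prop:var}, for each $f\in C_c^\infty(\R^{k-1})$ the series $\sum_j|R_k(f,N_j)-\int f|^2$ is integrable over $J$, so $R_k(f,N_j)\to\int f$ almost everywhere. Apply this to a countable family of test functions which approximates the indicator of every axis-parallel box from above and from below, arbitrarily well in $L^1$ (smooth the indicators of boxes with rational vertices). Since $R_k(f,N)$ is monotone in $f$, almost every $\alpha\in J$ satisfies
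\begin{equation}\label{eq:boxes}
R_k(\mathbf 1_B,N_j)\to|B|\qquad\text{for every box }B.
\end{equation}

Fix such an $\alpha$ and a box $B$. Let $B^-$ (possibly empty) and $B^+$ be obtained by moving the faces of $B$ inwards and outwards by $\epsilon>0$. If $N_j\le N<N_{j+1}$ and $j$ is large, then $B^-/N_j\subseteq B/N\subseteq B^+/N_{j+1}$, because $N_{j+1}/N_j\to1$. Now $NR_k(\mathbf 1_B,N)$ counts the pairs $(x,m)\in\X_N\times\Z^{k-1}$ with $\Delta(\alpha a_x)-m\in B/N$, and $\X_N$ increases with $N$. Therefore
\[
N_jR_k(\mathbf 1_{B^-},N_j)\le NR_k(\mathbf 1_B,N)\le N_{j+1}R_k(\mathbf 1_{B^+},N_{j+1}).
\]
Divide by $N$, let $N\to\infty$ using \eqref{eq:boxes}, and then let $\epsilon\to0$. This gives $R_k(\mathbf 1_B,N)\to|B|$. Finally, each real-valued $f\in C_c^\infty(\R^{k-1})$ lies between two finite linear combinations of indicators of boxes whose integrals are arbitrarily close. Hence $R_k(f,N)\to\int f$ for all such $f$, and Theorem~\ref{thm:main} is proved.\qed

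\begin{rem}
For a fixed $k$, the proof allows slower growth. Suppose that $a_{n+1}/a_n\ge1+n^{-\beta}$ for all $n$, where $0<\beta<1/(2k-1)$, and normalize $a_1=2$. For indices up to $N$, take $c=1+N^{-\beta}$ and $L=\lceil N^\beta\rceil h^3$. Then $c^L\ge2^{h^3}$, so the errors involving $c^{-L}$ remain negligible. Also $a_n\ge2n$, so $a_{n+1}-a_n\ge2$ and \eqref{eq:pair} still holds. The variance is thus $\ll LW^{2k-2}/N=N^{(2k-1)\beta-1+o(1)}$. Taking $N_j=j^A$ with a large integer $A$ shows that the $k$-level correlation of $(\alpha a_n)$ is Poissonian for almost every $\alpha$.
\end{rem}

\begin{thebibliography}{99}

\bibitem{ABTY} C. Aistleitner, S. Baker, N. Technau and N. Yesha, \emph{Gap statistics and higher correlations for geometric progressions modulo one}, arXiv:2010.10355.

\bibitem{ABT} C. Aistleitner, I. Berkes and R. Tichy, \emph{Lacunary sequences in analysis, probability and number theory}, in: Diophantine Problems: Determinism, Randomness and Applications, Panor. Synth\`eses 62, Soc. Math. France, 2024, 1--60.

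\bibitem{BPT} I. Berkes, W. Philipp and R. Tichy, \emph{Pair correlations and $U$-statistics for independent and weakly dependent random variables}, Illinois J. Math. 45 (2001), 559--580.

\bibitem{CY} S. Chaubey and N. Yesha, \emph{The distribution of spacings of real-valued lacunary sequences modulo one}, Mathematika 68 (2022), 416--428.

\bibitem{KN} L. Kuipers and H. Niederreiter, \emph{Uniform Distribution of Sequences}, Wiley, New York, 1974.

\bibitem{KR} P. Kurlberg and Z. Rudnick, \emph{The distribution of spacings between quadratic residues}, Duke Math. J. 100 (1999), 211--242.

\bibitem{PS} Y. Peres and W. Schlag, \emph{Two Erd\H{o}s problems on lacunary sequences: chromatic number and Diophantine approximation}, Bull. Lond. Math. Soc. 42 (2010), 295--300.

\bibitem{PY} Y. Peres and B. Yang, \emph{Maximal gaps for dilated lacunary integer sequences}, arXiv:2606.28860.

\bibitem{RT} Z. Rudnick and N. Technau, \emph{The metric theory of the pair correlation function of real-valued lacunary sequences}, Illinois J. Math. 64 (2020), 583--594.

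\bibitem{RZ1} Z. Rudnick and A. Zaharescu, \emph{A metric result on the pair correlation of fractional parts of sequences}, Acta Arith. 89 (1999), 283--293.

\bibitem{RZ2} Z. Rudnick and A. Zaharescu, \emph{The distribution of spacings between fractional parts of lacunary sequences}, Forum Math. 14 (2002), 691--712.

\bibitem{TY} N. Technau and N. Yesha, \emph{On the correlations of $n^\alpha$ mod $1$}, J. Eur. Math. Soc. 25 (2023), 4123--4154.

\end{thebibliography}

\end{document}
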